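# Counting in cubes: a short proof of the generic effective Oppenheim theorem for systems of forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandi, Ghosh and Han counted, with a power saving, the integer vectors at which a generic system of one polynomial and several linear forms takes values in a shrinking set. We give a short proof. A single grid of cubes replaces the smoothing, the polar-coordinate volume computation and the covering of $\mathrm{SL}_n(\mathbb R)$ used in the original. The same argument proves their uniform theorem in a larger range of exponents. That theorem needs a hypothesis missing from its original statement, and we identify it exactly.

## 1. Results

Vectors are rows, and $|E|$ is the Lebesgue measure of a set $E$. Fix integers $m>d\ge 2$ and $\ell,r\ge0$, and put
$$n=m+\ell+r\ge 3,\qquad a=n-r-d .$$
Write points of $\mathbb R^n$ as $(x,y,z)\in\mathbb R^m\times\mathbb R^\ell\times\mathbb R^r$, where $\mathbb R^0$ is a point of measure 1. Let
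$$H(x)=\pm x_1^d\pm\dots\pm x_m^d,\qquad \Phi(x,y,z)=\big(H(x)+P(y,z),\ z\big)\in\mathbb R^{r+1}.$$
Here both signs occur in $H$, and $P$ is a real polynomial of degree less than $d$ in $y$. We study the systems
$$(F,M)(v)=\Phi(vg)L,\qquad g\in\mathrm{SL}_n(\mathbb R),\quad L=\mathrm{diag}(\lambda,g_2),\quad \lambda\neq0,\quad g_2\in \mathrm{GL}_r(\mathbb R).$$

For even $d$ these are the systems of [BGH]. Their $p+q$ is our $m$, their $(y_1,\dots,y_t)$ is our $y$, their linear map $M_0$ is our $z$, and $P=P_1+P_2$.

Fix any norm on $\mathbb R^n$ and set
$$N(I,t)=\#\{v\in\mathbb Z^n:\ (F,M)(v)\in I,\ \|v\|\le t\}.$$
"Almost every system" means Haar-almost every pair $(L,g)$. Both theorems below also hold for every $L$ and almost every $g$.

**Theorem 1** ([BGH, Theorem 1.1]). *Let $0\le\kappa<a$ and $c>0$. Let $(I_t)_{t>0}$ be a non-increasing family of bounded measurable subsets of $\mathbb R^{r+1}$ with $|I_t|=ct^{-\kappa}$. There is $\nu>0$ such that for almost every system there is $c_{F,M}>0$ with*
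$$N(I_t,t)=c_{F,M}|I_t|\,t^a+O_{F,M}(t^{a-\kappa-\nu})\qquad(t\to\infty).$$

Call $\eta\in[0,1)$ *admissible* if $i+\eta j<d$ whenever $P$ has a monomial of degree $i$ in $y$ and degree $j$ in $z$. If $\deg P\le d$, then every $\eta\in[0,1)$ is admissible. This covers all homogeneous $F$, and in particular quadratic forms.

**Theorem 2** (uniform version). *Let $\eta$ be admissible, $0\le\eta_0<d$ and $C>0$. Let $\kappa_0,\dots,\kappa_r\ge0$ have sum $\kappa$, and suppose that*
$$2\kappa+\eta_0+r\eta<a .$$
*There is $\nu>0$ such that, for almost every system,*
$$N(I,t)=c_{F,M}|I|\,t^a+O_{F,M}(|I|\,t^{a-\nu})\qquad(t\to\infty),$$
*uniformly over all products of intervals $I=I_0\times\dots\times I_r$ with $|I_j|\ge t^{-\kappa_j}$ that lie in*
$$W_t=[-Ct^{\eta_0},Ct^{\eta_0}]\times[-Ct^\eta,Ct^\eta]^r .$$

### Previous work

Athreya and Margulis [AM] obtained a power saving for a generic quadratic form and a fixed interval. Kelmer and Yu [KY] proved both theorems for $\ell=r=0$ and even $d$.

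Bandi, Ghosh and Han followed their strategy to prove Theorem 1. They also state Theorem 2 [BGH, Theorem 1.3], with $\eta_0=\eta<1$, in the range
$$(r+1)(r+2)\kappa+(r+1)^3\eta<a. \tag{1}$$
That statement omits admissibility and is false without it (Section 5). The rescaling at the end of the proof of [BGH, Theorem 2.2] assumes that $F$ is homogeneous.

Later, Kleinbock and Skenderi [KS] gave solvability criteria for much more general homogeneous maps. Han, Lim and Mallahi-Karai [HLM] gave asymptotics for individual pairs of a quadratic and a linear form with fixed targets. These results do not give the power-saving count. I know of no proof of Theorem 1 other than that of [BGH].

### What is new

The main contribution is the proof. We must count points of the random lattice $\mathbb Z^ng$ in a region cut off by a ball that itself depends on $g$. The proof in [BGH] uses:

1. a smoothed volume computation in $\ell^d$-polar coordinates, with three regions and four cases;
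2. a removal of the smoothing, in a second system of polar coordinates;
3. fine nets in compact subsets of $\mathrm{SL}_n(\mathbb R)$, to freeze the ball;
4. for the uniform theorem, a second Borel–Cantelli argument followed by a subdivision.

We instead count lattice points over the small cubes of a fixed grid. Over a cube the variables of $H$ separate, so the volume follows from a one-dimensional integral. The cubes do not depend on $g$, so no net is needed. The ball appears only at the end, when it is squeezed between two unions of cubes. This removes items 1–3, and one Borel–Cantelli argument serves both theorems.

As by-products, $d$ may be odd, the exceptional set does not depend on the norm, and (1) improves to $2\kappa+(r+1)\eta<a$.

From [AM, KY, BGH] we keep the use of Rogers' variance inequality, and from [KY] the use of Borel–Cantelli and monotonicity along polynomially spaced times. Controlling many sets through a fixed family of pieces is a classical idea; see [Sc]. Lemma 3 is the usual treatment of the singular integral in the circle method [D].

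The proofs of both theorems occupy Sections 2–4. Their only input beyond basic analysis is Rogers' inequality, and the appendix gives a short proof of that too.

## 2. Preliminaries

Let $\mu$ be the invariant probability measure on the space of unimodular lattices in $\mathbb R^n$ [Si]. A property holds for $\mu$-almost every lattice exactly when it holds for $\mathbb Z^ng$ for Haar-almost every $g$.

For a bounded measurable set $A\subset\mathbb R^n$ put $D(\Lambda,A)=\#(\Lambda\cap A\setminus\{0\})-|A|$. **Rogers' inequality** [R2] says that, for $n\ge3$,
$$\int D(\Lambda,A)^2\,d\mu(\Lambda)\le 7|A| . \tag{R}$$

**Lemma 3.** *Let $X\subset\mathbb R^m$ be an axis-parallel cube of side at most 1. The image under $H$ of Lebesgue measure on $X$ has a continuous density $\rho_X$, and uniformly in $X$ and $s$,*
$$\rho_X(s)\ll1,\qquad |\rho_X(s)-\rho_X(0)|\ll|s|^{1/(2d)} .$$

*Proof.* Write $e(u)=e^{2\pi iu}$. The Fourier transform of the image measure is a product of $m$ integrals $\int e(\pm\theta u^d)\,du$ over intervals of length at most 1. Each is at most 1 in modulus. Each is also $O(|\theta|^{-1/d})$, by rescaling $u$, because $\int_0^\infty e(u^d)\,du$ converges.

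Since $m\ge d+1$, the product is $O((1+|\theta|)^{-1-1/d})$. Now apply Fourier inversion and the bound $|e(\theta s)-1|\ll|\theta s|^{1/(2d)}$. ∎

For a bounded Borel set $E\subset\mathbb R^{m+\ell}$ define
$$\sigma(E)=\limsup_{h\to0^+}\frac1{2h}\,\big|\{(x,y)\in E:\ |H(x)|<h\}\big| .$$
Clearly $\sigma$ is monotone, and $\sigma(\tau E)=\tau^a\sigma(E)$ for $\tau>0$. For a cube $X\times Y$ of side at most 1, Lemma 3 shows that the limit exists and equals $\rho_X(0)|Y|$. Hence $\sigma$ is finite, and it is additive on finite disjoint unions of such cubes.

Moreover, $\sigma$ is positive on neighbourhoods of the origin. Say $H=x_1^d-x_2^d\pm\cdots$. If $1\le x_2\le2$ and $x_3,\dots,x_m$ are small, then $H$ vanishes at some $x_1\in(0,3)$. As $H$ is locally Lipschitz, $|H|<h$ on an $x_1$-interval of length $\gg h$. So $\sigma([-4,4]^{m+\ell})>0$, and scaling gives the claim.

Let $B_g$ be the unit ball of the norm $\|u\|_g=\|(u,0)g^{-1}\|$ on $\mathbb R^{m+\ell}$. The constant in both theorems is
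$$c_{F,M}=\sigma(B_g)/|\det L|\in(0,\infty).$$

## 3. Counting in cubes

Fix $L$ and $0<\varepsilon\le1$. Put $\nu=\varepsilon/(5dn)$ and $T_k=k^{1/\nu}$ for $k\in\mathbb N$. We abbreviate $T=T_k$, so that
$$T^{\varepsilon}=k^{5dn},\qquad T_{k+1}=T\,(1+O(1/k)).$$
Implied constants may depend on $L$ and the other fixed data.

**Proposition 4.** *For each $k$ let $\mathcal J_k$ be a finite family of bounded measurable subsets of $\mathbb R^{r+1}$ of positive measure. Suppose that*

*(a) $\sum_{J\in\mathcal J_k}|J|^{-1}\ll k^{2n}T^{a-\varepsilon}$;*

*(b) $|z|\ll T^{1-\varepsilon}$ and $|s-P(Ty,z)|\ll k^dT^{d-\varepsilon}$ whenever $(s,z)L\in J\in\mathcal J_k$ and $y\in[-k,k]^\ell$.*

*Then for almost every $g$ and all large $k$, we have*
$$N(J,t)=c_{F,M}|J|\,t^a\,\big(1+O_g(1/k)\big)\quad\text{for all }J\in\mathcal J_k,\ t\in[T_k,T_{k+1}].$$

*Proof.* Tile $[-k,k)^{m+\ell}$ by half-open cubes of side $1/k$. There are $O(k^{2n})$ of them. Put $\delta=k^{-2n-1}$. For a union $U$ of these cubes and $J\in\mathcal J_k$, let
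$$A(U,J)=\{(x,y,z):\ (x,y)\in TU,\ \Phi(x,y,z)L\in J\}.$$
These sets do not depend on $g$.

**Step 1: the volume over one cube.** Let $Q=X\times Y$ be one of the cubes. The image under $H$ of Lebesgue measure on $TX$ has density $T^{m-d}\rho_X(s/T^d)$. By Fubini,
$$|A(Q,J)|=T^a\int_{JL^{-1}}\int_Y\rho_X\Big(\frac{s-P(Ty,z)}{T^d}\Big)\,dy\,ds\,dz . \tag{2}$$
By (b), the argument of $\rho_X$ is $O(k^{d-5dn})$. By Lemma 3, the integrand is $\rho_X(0)+O(k^{(1-5n)/2})$. This error is $O(\delta)$ because $n\ge3$. Hence
$$|A(Q,J)|=T^a|J|\Big(\frac{\sigma(Q)}{|\det L|}+O(\delta)\Big)\ll T^a|J| . \tag{3}$$

**Step 2: the lattice points over all cubes.** By (R), (3), Chebyshev's inequality and (a), the probability that
$$|D(\Lambda,A(Q,J))|>\delta\,T^a|J|\quad\text{for some cube }Q\text{ and some }J\in\mathcal J_k \tag{4}$$
is
$$\ll k^{2n}\sum_{J\in\mathcal J_k}\frac1{\delta^2T^a|J|}\ll k^{8n+2-5dn}\le k^{-2}.$$
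By Borel–Cantelli, for almost every $g$ the lattice $\Lambda=\mathbb Z^ng$ satisfies (4) for only finitely many $k$. Fix such a $g$, and let $k$ be large.

The origin contributes at most 1 to each count, and $1\ll\delta T^a|J|$ by (a). Summing (3) over cubes, we get for every union $U$ of cubes and every $J\in\mathcal J_k$,
$$\#\big(\Lambda\cap A(U,J)\big)=T^a|J|\Big(\frac{\sigma(U)}{|\det L|}+O(1/k)\Big). \tag{5}$$

**Step 3: the ball.** Suppose $(F,M)(v)\in J$, and write $vg=(u,z)$ with $u=(x,y)$. By (b), $\|v\|=\|u\|_g+O_g(T/k)$. Also $t=T+O(T/k)$. So there is a constant $K=K(g)$ such that
$$u\in(1-K/k)\,TB_g\ \Longrightarrow\ \|v\|\le t\ \Longrightarrow\ u\in(1+K/k)\,TB_g ,$$
and such that every cube has $\|\cdot\|_g$-diameter at most $K/k$.

Let $U^-$ be the union of the cubes contained in $(1-K/k)B_g$, and $U^+$ the union of those meeting $(1+K/k)B_g$. For large $k$ the cubes cover $2B_g$, and therefore
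$$\#\big(\Lambda\cap A(U^-,J)\big)\le N(J,t)\le\#\big(\Lambda\cap A(U^+,J)\big),$$
$$(1-2K/k)B_g\subset U^-\subset U^+\subset(1+2K/k)B_g .$$
Since $\sigma$ is monotone and homogeneous, $\sigma(U^\pm)=\sigma(B_g)+O_g(1/k)$. The proposition now follows from (5). ∎

The condition (4), with $\Lambda=\mathbb Z^ng$, is measurable in the pair $(L,g)$. In both applications below, $\varepsilon$ and $\mathcal J_k$ do not depend on $L$. Fubini's theorem therefore turns "every $L$ and almost every $g$" into "almost every system".

## 4. Proofs of the theorems

In both proofs, given a large $t$, we choose $k$ with $T_k\le t\le T_{k+1}$. Then $1/k\ll t^{-\nu}$.

**Proof of Theorem 1.** Take $\varepsilon=\min(1,a-\kappa)$ and $\mathcal J_k=\{I_{T_k},I_{T_{k+1}}\}$. Both sets have measure $\gg T^{-\kappa}$, which gives (a). Both lie in the bounded set $I_1$, so in (b) we have $|s|,|z|\ll1$ and $|P(Ty,z)|\ll(kT)^{d-1}$. Thus Proposition 4 applies.

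Both sets have measure $|I_t|(1+O(1/k))$, and
$$N(I_{T_{k+1}},t)\le N(I_t,t)\le N(I_{T_k},t).$$
Hence $N(I_t,t)=c_{F,M}|I_t|t^a(1+O(t^{-\nu}))$. ∎

**Proof of Theorem 2.** Choose $\varepsilon\in(0,1]$ so small that
$$2\kappa+\eta_0+r\eta\le a-\varepsilon,\qquad \eta_0\le d-\varepsilon,\qquad \eta\le1-\varepsilon,\qquad i+\eta j\le d-\varepsilon,$$
the last for the bidegree $(i,j)$ of every monomial of $P$. Tile $\mathbb R^{r+1}$ by a grid of half-open cells whose $j$-th side is $T_{k+1}^{-\kappa_j}/k$. Let $\mathcal J_k$ consist of the cells meeting $W_{T_{k+1}}$.

There are $O(k^{r+1}T^{\kappa+\eta_0+r\eta})$ such cells, each of measure $\gg k^{-r-1}T^{-\kappa}$. This gives (a). In (b) we have $|s|\ll T^{\eta_0}$ and $|z|\ll T^\eta$, and each monomial of $P(Ty,z)$ is $O(k^iT^{i+\eta j})$. Thus Proposition 4 applies.

Given a box $I$ as in the theorem, let $I^-$ be the union of the cells contained in $I$, and $I^+$ the union of those meeting $I$. Each side of $I$ is at least $k$ times the corresponding side of a cell, so $|I^\pm|=|I|(1+O(1/k))$. Sum Proposition 4 over the cells of $I^\pm$ and use $N(I^-,t)\le N(I,t)\le N(I^+,t)$. ∎

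The two corollaries in [BGH] follow. For their Corollary 1.2, apply Theorem 1 to $I_t=\prod_j(\xi_j-t^{-\kappa_j},\xi_j+t^{-\kappa_j})$. In their Corollary 1.4, the prescribed accuracy is eventually at least $t^{-\kappa/(r+1)}$ for some $\kappa$ satisfying (1). For admissible $\eta$, apply Theorem 2 to cubes of that side.

## 5. Admissibility is necessary

This section is not used in the proofs above. It shows that Theorem 2 covers every $P$ and $\eta$ for which [BGH, Theorem 1.3] is true.

For a concrete counterexample to the unrestricted statement, take
$$\Phi=(x_1^2+x_2^2-x_3^2+z^{30},\ z),\qquad \eta=1/10 .$$
Then (1) holds for small $\kappa>0$. If $\|v\|\le t$ and $M(v)\in[t^\eta-1,t^\eta]$, then $|F(v)|\gg t^3$ for large $t$. So for every system, the unit square $[0,1]\times[t^\eta-1,t^\eta]$ eventually receives no values at all.

**Proposition 5.** *Suppose $\eta\in[0,1)$ is not admissible. Then for some $C$ there is a non-null set of systems for which $t^{-a}N(I,t)$ does not converge to a constant uniformly over the unit cubes $I\subset[-Ct^\eta,Ct^\eta]^{r+1}$.*

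*Proof.* Suppose otherwise. Then for some $L$ and almost every $g$, uniform convergence holds for all $C\in\mathbb N$. By Theorem 1 applied to a fixed cube, the limit is $c_{F,M}>0$.

Some monomial in $y$, of degree $i<d$, has as its coefficient in $P$ a polynomial in $z$ of degree $j$, where $i+\eta j\ge d$. In particular $\eta j>0$. Choose $z_0$ at which the leading form of this coefficient is nonzero. For $R\in\mathbb N$ consider the cube
$$I=(0,Rt^\eta z_0)L+[0,1]^{r+1}.$$
If $t$ is large in terms of $R$ and $(s,z)L\in I$, then $s=O(1)$, and the polynomial $f_z(y)=t^{-d}P(ty,z)$ has a coefficient of size $\gg R^j$.

Fix a compact set $\Omega\subset\mathrm{SL}_n(\mathbb R)$ of positive measure. Choose $b\in\mathbb N$ such that $vg\in[-b,b]^n$ whenever $\|v\|\le1$ and $g\in\Omega$. Let $A=\{w\in[-bt,bt]^n:\Phi(w)L\in I\}$. The densities $\rho_X$ are bounded and compactly supported, so the computation (2) gives
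$$|A|\ll t^a\sup_{(s,z)L\in I}\big|\{y\in[-b,b]^\ell:\ |f_z(y)|\le b'\}\big|,$$
with $b'$ independent of $R$ and $t$.

For large $t$ this supremum is at most some $\omega(R)$ that tends to 0 as $R\to\infty$. Indeed, take any sequence of polynomials of bounded degree whose norms tend to infinity. After normalisation, a subsequence converges to a nonzero polynomial. Along that subsequence the original polynomials tend to infinity in modulus almost everywhere.

By (R), $\int_\Omega N(I,t)\,dg\ll_\Omega|A|+1$. Fatou's lemma now gives $\int_\Omega c_{F,M}\,dg\ll\omega(R)$ for every $R$, a contradiction. ∎

## Appendix: proof of (R)

Inequality (R) is classical. We prove it to show that no difficulty is hidden in the citation. Averaging over sublattices of prime index and the truncation argument go back to Rogers [R1, R2]; see also Kim [K, §2].

First let $A$ be a finite union of boxes, and let $p$ be a prime. Choose $\Lambda$ with law $\mu$, and then a uniformly random homomorphism $\phi:\Lambda\to\mathbb Z/p\mathbb Z$. Conditioned on $\phi\ne0$, the lattice $\Lambda'=p^{-1/n}\ker\phi$ is unimodular. Its law is $\mathrm{SL}_n(\mathbb R)$-invariant, and hence equals $\mu$.

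Fix $\Lambda$. Put $S=\Lambda\cap p^{1/n}A\setminus\{0\}$ and $Z=\#\{v\in S:\phi(v)=0\}$. Then $D(\Lambda',A)=Z-|A|$ when $\phi\neq0$.

In a basis of $\Lambda$, vectors of $S$ have coordinates $O(p^{1/n})$, and pairs of them have $2\times2$ minors $O(p^{2/n})=o(p)$. So for large $p$ each event $\phi(v)=0$ has probability $1/p$, and the events for two non-parallel vectors are independent. In particular $\mathbb EZ=\#S/p\to|A|$.

Up to order, a parallel pair has the form $(ju,iu)$ with $u\in\Lambda\setminus\{0\}$ and $0<|i|\le j$. Hence, as $p\to\infty$,
$$\operatorname{Var}Z\le\frac1p\sum_{j\ge1}4j\,\#\big(\Lambda\cap j^{-1}p^{1/n}A\setminus\{0\}\big)\longrightarrow4\zeta(n-1)|A|\le7|A| .$$
The limit holds by dominated convergence, since $\#(\Lambda\cap\tau A\setminus\{0\})\ll_{\Lambda,A}\tau^n$ for all $\tau>0$.

The event $\phi=0$ has probability $p^{-n}\to0$. So for every $\Lambda$,
$$\limsup_{p\to\infty}\ \mathbb E\big[D(\Lambda',A)^2\,\big|\,\Lambda,\ \phi\neq0\big]\le7|A| .$$
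Replace $D^2$ by $\min(D^2,h)$ and integrate over $\Lambda$. Since $\Lambda'$ has law $\mu$, the reverse Fatou lemma gives $\int\min(D^2,h)\,d\mu\le7|A|$. Letting $h\to\infty$ proves (R) for $A$.

For a general bounded measurable $A$, choose uniformly bounded finite unions of boxes $A_i$ with $1_{A_i}\to1_A$ off a null set. Almost every lattice has no nonzero point in that null set, because $g\mapsto vg$ is a submersion for each $v\neq0$. So $D(\Lambda,A_i)\to D(\Lambda,A)$ almost surely, and Fatou's lemma finishes the proof. ∎
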